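\documentclass[prd,preprint,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\p}{\partial}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Exact Hawking fluxes and their runaway growth for the black holes of topologically massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomaly method gives the Hawking fluxes of the ACL and ACGL black holes at the horizon, for one partial wave, and with the ingoing modes discarded. We remove these three restrictions. The net fluxes of each partial wave of a charged massive scalar or Dirac field are obtained at every radius. At large angular momentum $m$ the energy flux tends to a positive constant, whereas the anomaly value grows as $m^2$. For the full scalar field we then prove that in every Hadamard state the renormalized outgoing flux at time $u$ and ingoing flux at time $v$, averaged near the horizon, obey $\cF_{\rm out}(u)+\cF_{\rm in}(v)\geq C_1e^{\lambda(v-u)}-C_2$. The constants are independent of the state, and the rate $\lambda$ depends only on the couplings of the gravitational theory. The total ingoing flux therefore grows at least exponentially in time. In particular, the exteriors of these black holes admit no stationary Hadamard state, not even an Unruh vacuum.
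\end{abstract}

\maketitle

\section{Introduction}

A quantum field outside a black hole is expected to settle into the Unruh vacuum, a stationary state carrying a steady flux of Hawking radiation \cite{Hawking,Unruh}. Robinson and Wilczek \cite{RW} and Iso, Umetsu, and Wilczek \cite{IUW} showed how to find the outgoing fluxes in this state from anomalies. Close to the horizon each partial wave becomes a massless field in $1+1$ dimensions. Its ingoing modes are dropped, and the anomalies of the remaining chiral theory fix the fluxes.

Porfyriadis \cite{Porf} used this method for the ACL black hole of topologically massive gravity \cite{ACL} and for its charged counterpart, the ACGL black hole \cite{ACGL}. He found agreement with the integrated Planck distribution at the horizon; see also \cite{NamPark}. The reduction was later carried out for fermions on general stationary three-dimensional black holes \cite{Li} and for scalars on general circular four-dimensional ones \cite{SkSarkar}. These results concern the outgoing part of one partial wave. They do not give the flux that escapes or the flux of the whole field, and they presuppose a stationary state.

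The two black holes are quotients of spacelike stretched AdS$_3$ \cite{ALPSS}, and much is known about waves on them. The scalar and Dirac equations are hypergeometric, and greybody factors and quasinormal modes have been computed \cite{waves}. Anninos \cite{Anninos} identified superradiance in stretched AdS$_3$ with Schwinger pair production in AdS$_2$ \cite{PT}. Ferreira \cite{Ferreira} showed that the superradiance of the black hole produces no growing scalar mode, and Ferreira and Louko \cite{FL} studied the Hartle-Hawking state inside a mirror. Without the mirror one expects no Hartle-Hawking state, by analogy with the theorem of Kay and Wald for Kerr \cite{KW}. That theorem concerns states regular on the whole bifurcate horizon, and it leaves room for the Unruh vacuum. Indeed, Unruh states obeying the Hadamard condition, the standard condition for a finite renormalized energy-momentum tensor, have been constructed for various fields on Schwarzschild, Kerr-de Sitter, and Kerr \cite{UnruhStates}.

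In this Letter we show that the ACL and ACGL black holes behave differently. We first obtain the fluxes of each partial wave without a near horizon approximation. The values of \cite{Porf} are their outgoing part, and for large $m$ the reflected part almost cancels it. Our main result concerns the full scalar field, with any charge and any mass $M\geq0$. In \emph{every} Hadamard state on the exterior, the outgoing and ingoing fluxes, averaged over a shell which may lie arbitrarily close to the horizon, satisfy
\be\label{main}
\cF_{\rm out}(u)+\cF_{\rm in}(v)\ \geq\ C_1\,e^{\lambda(v-u)}-C_2,\qquad \lambda=\zeta\beta^2\sqrt{1-\beta^2}.
\ee
Here $\zeta$ and $\beta$ are the constants in the metric below, and $C_1,C_2>0$ do not depend on the state or on the times $u,v$. Thus the radiation never becomes steady, although every mode is stable. To our knowledge, neither this growth nor the absence of stationary Hadamard states on the exterior has been shown before.

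Section \ref{sec:black} recalls the thermal flux formulas. Section \ref{sec:bh} solves the wave equations on both black holes at once, and Section \ref{sec:partial} gives the fluxes of a partial wave. In Section \ref{sec:amp} we compute the commutator of an outgoing wave packet with its reflection. This is used in Section \ref{sec:total}, where (\ref{main}) is stated precisely and proved. We discuss the results in Section \ref{sec:concl}.

\section{Blackbody and greybody radiation}\label{sec:black}

Consider one partial wave, of charge $e$ and angular momentum $m$. The Unruh boundary conditions make it thermal as it leaves the horizon, with nothing incident from infinity. If $\cT_{e,m}(E)$ is the transmission coefficient at energy $E$, the mean number of emitted quanta is \cite{Hawking,Page}
\be\label{ndef}
n_{e,m}(E)=\frac{\cT_{e,m}(E)}{e^{(E-e\Phi-m\Omega_H)/T_H}\mp1}.
\ee
The upper sign is for bosons and the lower for fermions, and $\Phi$ and $\Omega_H$ are the corotating potential and the angular velocity of the horizon. The net fluxes of charge, angular momentum, and energy are the same at every radius and equal
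\be\label{fluxes}
(F_Q,F_J)=(e,m)\int_0^\infty\frac{dE}{2\pi}\,(n_{e,m}-n_{-e,-m}),\qquad
F_E=\int_0^\infty\frac{dE}{2\pi}\,E\,(n_{e,m}+n_{-e,-m}).
\ee
We have $\cT=1-|\cR|^2$, where $\cR$ is the amplitude for a wave leaving the horizon to return to it. For fermions the first term alone gives
\be\label{anomaly}
(F_Q,F_J)^{\rm an}=\frac{(e,m)}{2\pi}(e\Phi+m\Omega_H),\qquad
F_E^{\rm an}=\frac{(e\Phi+m\Omega_H)^2}{4\pi}+\frac{\pi}{12}T_H^2 .
\ee
These are the values found from anomalies in \cite{IUW,Porf}. What remains to be found is the effect of $\cR$.

\section{ACL and ACGL black holes}\label{sec:bh}

Put $\alpha=1-\beta^2$, $\Delta=\rho^2-\rho_0^2$, and $y=(\rho+\alpha\omega)/\alpha$. Both metrics \cite{ACL,ACGL} may be written as
\bea
ds^2&=&-N^2dt^2+r^2(d\varphi+N^\varphi dt)^2+\frac{d\rho^2}{\zeta^2r^2N^2}\nonumber\\
&=&\alpha(dt-y\,d\varphi)^2-\frac{\beta^2\Delta}{\alpha}\,d\varphi^2+\frac{d\rho^2}{\zeta^2\beta^2\Delta},\label{metric}
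\eea
where $r^2=\alpha y^2-\beta^2\Delta/\alpha$, $N^2=\beta^2\Delta/r^2$, and $N^\varphi=-\alpha y/r^2$. Note that $\sqrt{-g}=1/\zeta$. The constants $\beta$ and $\zeta$ are fixed by the couplings. In terms of the Chern-Simons masses, $\zeta=2\mu/3$ for ACL and $\zeta=\mu_E$ for ACGL. We take $\zeta>0$ and work in the causally regular range
\[
0<\beta^2<1,\qquad \rho_0>0,\qquad \omega>-\rho_0/\sqrt\alpha ,
\]
in which $r^2$ and $y$ are positive for $\rho\geq\rho_0$. The gauge field enters through $D_\mu=\p_\mu+ieA_\mu$, with
\be
eA=\varepsilon\,(dt-y\,d\varphi).
\ee
The constant $\varepsilon=eA_t$ vanishes for ACL. With $\lambda=\zeta\beta^2\sqrt\alpha$, the horizon data are
\be
\Omega_H=\frac{1}{y(\rho_0)},\qquad \kappa=2\pi T_H=\frac{\lambda\rho_0\Omega_H}{\alpha},\qquad \Phi=A_t\,[1-\Omega_Hy(\rho_0)]=0 .
\ee
The tortoise coordinate, $d\rho=f\,d\rho_*$ with $f=\zeta rN^2$, covers the whole real line, and causal curves have $|d\rho_*/dt|\leq1$. Hence the exterior $\rho>\rho_0$ is globally hyperbolic, and no boundary condition at infinity is needed to define the theory.

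For a mode $e^{-iEt+im\varphi}$ define
\be
q=\frac E\lambda,\qquad k=\frac{E-m\Omega_H}{\kappa},\qquad s=k-q,\qquad
\cM^2=\frac{(E-\varepsilon)^2/\alpha+M^2}{\zeta^2\beta^2}.
\ee
We also use $x=(\rho-\rho_0)/2\rho_0$ and
\be\label{theta}
\tau=\frac{1}{2\kappa}\ln\frac{x}{1+x}+\frac1\lambda\ln(1+x),\qquad
S=\frac{\Omega_H}{2\kappa}\ln\frac{x}{1+x},\qquad \theta=E\tau-mS,
\ee
so that $\Delta\,\p_\rho\theta=q\rho+s\rho_0=\alpha(Ey-m)/\lambda$.

For a scalar $\phi=e^{-iEt+im\varphi}R(\rho)$, the equation $(D^2-M^2)\phi=0$ becomes
\be\label{radial}
\p_\rho(\Delta\,\p_\rho R)+\left[\Delta(\p_\rho\theta)^2-\cM^2\right]R=0 .
\ee
For a Dirac field use the coframe $\vartheta^0=\beta\sqrt{\Delta/\alpha}\,d\varphi$, $\vartheta^1=d\rho/(\zeta\beta\sqrt\Delta)$, $\vartheta^2=\sqrt\alpha\,(dt-y\,d\varphi)$. Since $\vartheta^a\wedge d\vartheta_a=\zeta\,\vartheta^0\wedge\vartheta^1\wedge\vartheta^2$, the totally antisymmetric part of the spin connection shifts the mass by $\pm\zeta/4$, with a sign set by the choice of gamma matrices. For fermions $M$ will denote the shifted mass. The rest of the connection is removed by writing $\Psi=e^{-iEt+im\varphi}\Delta^{-1/4}(\psi_1,\psi_2)^T$. In a basis where $\gamma^1\gamma^0$ is diagonal,
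\be\label{dirac}
(\p_\rho-i\p_\rho\theta)\psi_1=\frac{z\,\psi_2}{\sqrt\Delta},\qquad
(\p_\rho+i\p_\rho\theta)\psi_2=\frac{\bar z\,\psi_1}{\sqrt\Delta},
\ee
where $z$ is a constant with $|z|^2=\cM^2$. The conserved radial current is $|\psi_1|^2-|\psi_2|^2$.

Setting $R=e^{i\theta}X$ in (\ref{radial}), or $\psi_1=e^{i\theta}X$ in (\ref{dirac}), gives
\be\label{hyp}
x(1+x)X''+[c+(a+b+1)x]X'+ab\,X=0,
\ee
with
\be
a=\eta+iq+\nu,\qquad b=\eta+iq-\nu,\qquad c=\tfrac12+\eta+ik,\qquad \nu^2=\eta^2+\cM^2-q^2 .
\ee
Here $\eta=1/2$ for the scalar and $\eta=0$ for the fermion. Completing the square,
\be
\nu^2=\nu_0^2-\frac{\alpha(E-E_0)^2}{\lambda^2},\qquad E_0=-\frac{\beta^2\varepsilon}{\alpha},\qquad
\nu_0^2=\eta^2+\frac{M^2}{\zeta^2\beta^2}+\frac{\beta^2\varepsilon^2}{\alpha\lambda^2}.
\ee
We take the root with ${\rm Re}\,\nu>0$ for ${\rm Im}\,E>0$. It is analytic there and continuous up to the real axis. A wave of positive energy reaches infinity if and only if $E>E_{\rm th}=E_0+\lambda\nu_0/\sqrt\alpha$. In that case $\nu=-ip$ with $p>0$. Note that $E_{\rm th}\geq0$.

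The solution with nothing incident from infinity has $X\sim x^{-a}$. By the hypergeometric connection formula \cite{DLMF} it is proportional to
\be\label{connection}
\frac{\Gamma(1-c)\,F(a,b;c;-x)}{\Gamma(1-b)\Gamma(a-c+1)}
+\frac{\Gamma(c-1)\,x^{1-c}F(a-c+1,b-c+1;2-c;-x)}{\Gamma(a)\Gamma(c-b)} .
\ee
For the scalar, with $h=\frac12+\nu$, this solution is $R_{\rm out}+\cR R_{\rm in}$, where
\bea
R_{\rm out}&=&e^{i\theta}F(h+iq,1-h+iq;1+ik;-x),\nonumber\\
R_{\rm in}&=&e^{-i\theta}F(h-iq,1-h-iq;1-ik;-x),\label{inout}\\
\cR&=&\frac{\Gamma(ik)\,\Gamma(h-iq)\,\Gamma(h-is)}{\Gamma(-ik)\,\Gamma(h+iq)\,\Gamma(h+is)} .\label{R}
\eea
For the fermion, $\psi_2$ follows from the first equation in (\ref{dirac}). The ratio of $e^{i\theta}\psi_2$ to $e^{-i\theta}\psi_1$ at the horizon is then
\be\label{RD}
\cR_D=-\frac{\Gamma(\frac12+ik)\,\Gamma(1+\nu-iq)\,\Gamma(\frac12+\nu-is)}{z\,\Gamma(\frac12-ik)\,\Gamma(\nu+iq)\,\Gamma(\frac12+\nu+is)} .
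\ee

\section{Fluxes of a partial wave}\label{sec:partial}

For $0<E<E_{\rm th}$ the reflection is total. For $E>E_{\rm th}$ we use $|\Gamma(\frac12+iY)|^2=\pi/\cosh\pi Y$ and $|\Gamma(iY)|^2=\pi/(Y\sinh\pi Y)$, together with $|z|^2=q^2-p^2$ for the fermion. The result is
\be
\cT_{\rm scalar}=\frac{\sinh\pi k\,\sinh2\pi p}{\cosh\pi(q+p)\cosh\pi(s+p)},\qquad
\cT_{\rm Dirac}=\frac{\cosh\pi k\,\sinh2\pi p}{\sinh\pi(q+p)\cosh\pi(s+p)} .
\ee
The exponent in (\ref{ndef}) is $2\pi k$, so that
\be\label{n}
n_{e,m}(E)=\frac{n_\infty(E)}{e^{2\pi(s+p)}+1},\qquad
n_\infty(E)=\frac{e^{4\pi p}-1}{e^{2\pi(q+p)}\pm1},
\ee
with the upper sign for the scalar. These functions are familiar from pair production near almost extremal charged black holes, where the same radial equations occur \cite{ChenKim}. Inserted in (\ref{fluxes}), they give the exact fluxes through any circle outside the horizon and at infinity. For fermions $0\leq\cT\leq1$, so $F_E^{\rm an}$ is an upper bound on $F_E$.

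In (\ref{n}) the angular momentum appears only through $s$, which tends to $-\infty$ as $m\to+\infty$. Moreover $n_\infty$ decays exponentially in $E$, because $p/q\to\sqrt\alpha<1$. By dominated convergence, as $m\to+\infty$,
\be\label{saturate}
F_E\to\int_{E_{\rm th}}^\infty\frac{dE}{2\pi}\,E\,n_\infty,\qquad
\left(F_Q,\frac{F_J}{m}\right)\to(e,1)\int_{E_{\rm th}}^\infty\frac{dE}{2\pi}\,n_\infty .
\ee
Both integrals are finite, positive, and independent of $T_H$ and $\Omega_H$. For example, a fermion with $M=\varepsilon=0$ has $p=\sqrt\alpha\,q$, and expanding $n_\infty$ in a geometric series gives
\be
F_E\to\frac{\lambda^2}{8\pi^3}\sum_{j=1}^\infty\left[\frac{1}{[j(1+\sqrt\alpha)-2\sqrt\alpha\,]^2}-\frac{1}{j^2(1+\sqrt\alpha)^2}\right].
\ee
Thus only a fraction of order $m^{-2}$ of the energy flux (\ref{anomaly}) escapes. Even so, $\sum_mF_E$ diverges. This could conceivably be a defect of the Unruh boundary conditions, to be cured by a better choice of stationary state. In the next two sections we show that for the scalar it is not.

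\section{Amplification of wave packets}\label{sec:amp}

From now on $\phi$ is the quantized scalar field. We write $\phi(H)=\int dt\,d\rho\,d\varphi\,\bar H\phi$, and work in the interval
\[
I=\{\rho_0<\rho<(1+2\beta^2)\rho_0\}.
\]
There $x<\beta^2<1$. The horizon generator $\xi=\p_t+\Omega_H\p_\varphi$ is timelike on $I$, since
$\xi^2=\Omega_H^2(\rho-\rho_0)[\alpha\rho-(1+\beta^2)\rho_0]/\alpha$.

Introduce advanced and retarded coordinates $t_\pm=t\pm\tau$ and $\varphi_\pm=\varphi\pm S$. For complex profiles $g\in C_c^\infty(\mathbb R)$ and $w\in C_c^\infty(I)$, define an ingoing packet at time $v$ and an outgoing packet at time $u$ by
\be\label{packets}
H^+[g,w]=g(t_+-v)\,w(\rho)\,e^{im\varphi_+},\qquad
H^-[g,w]=g(t_--u)\,w(\rho)\,e^{im\varphi_-}.
\ee
Let $H_i^\pm=H^\pm[g_i,w_i]$ for $i=1,2$, and $\hat g(E)=\int dt\,e^{iEt}g(t)$. Parametrize the separation by
\be\label{delay}
v-u=\frac2\lambda\ln\frac{m\Omega_H}{\kappa}+\delta .
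\ee
We claim that as $m\to+\infty$, uniformly for $|\delta|\leq1$,
\bea
m\,[\phi(H_1^\pm),\phi(H_2^\pm)^\dagger]&\to&-W\int dE\ \overline{\hat g_1}\,\hat g_2,\label{same}\\
m\,[\phi(H_1^+),\phi(H_2^-)^\dagger]&\to&-W\int dE\ \overline{\hat g_1}\,\hat g_2\,\cR_\infty(E)\,e^{-iE\delta},\label{mixed}
\eea
where
\be\label{Rinf}
W=\frac{1}{2\sqrt\alpha}\int d\rho\,\bar w_1\int d\rho\,w_2,\qquad
\cR_\infty(E)=e^{i\pi h}\,\frac{\Gamma(h-iq)}{\Gamma(h+iq)} .
\ee
Above threshold,
\be\label{gain}
|\cR_\infty|^2=e^{2\pi p}\,\frac{\cosh\pi(q-p)}{\cosh\pi(q+p)}=1+n_\infty(E)>1 .
\ee
So packets of arbitrarily high angular momentum come back amplified by a fixed factor, after a delay which is only logarithmic in $m$. We derive (\ref{same}) and (\ref{mixed}) in three steps.

The first step is a bound on the retarded Green function which is uniform in $m$. With $\phi=r^{-1/2}e^{im\varphi}\psi(t,\rho_*)$ and $\p_*=f\p_\rho$, the field equation with a source $j$ is exactly
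\be
{\cal D}^2\psi-\p_*^2\psi+(U^2+V)\psi=j,\qquad {\cal D}=\p_t-i{\cal A}_t,
\ee
where
\[
{\cal A}_t=-eA_t+N^\varphi(m+eA_\varphi),\qquad U=\frac Nr(m+eA_\varphi),\qquad V=N^2M^2+\frac{\p_*^2\sqrt r}{\sqrt r}.
\]
Dropping $U^2+V$ gives the reduced theory of \cite{Porf}. At large $\rho$ we have $r\sim\rho$, $N\to\beta$, $f=O(\rho)$, and $N^\varphi=O(1/\rho)$, with the corresponding behavior of derivatives. Hence $V$ is bounded. So are the coefficient of $U$ and the last term in
\[
\p_*{\cal A}_t=\zeta r^2N(\p_\rho N^\varphi)\,U+efN^\varphi\p_\rho A_\varphi .
\]
The energy ${\cal E}=\int d\rho_*\,[\,|{\cal D}\psi|^2+|\p_*\psi|^2+(1+U^2)|\psi|^2\,]$ obeys
\[
\frac{d{\cal E}}{dt}=2\,{\rm Re}\int d\rho_*\left[i(\p_*{\cal A}_t)\,\psi\,\p_*\bar\psi+(1-V)\,\bar\psi\,{\cal D}\psi+\bar j\,{\cal D}\psi\right].
\]
It follows that $d\sqrt{\cal E}/dt\leq\sigma_0\sqrt{\cal E}+\|j\|$, with $\sigma_0$ independent of $m$ and the norm taken in $L^2(d\rho_*)$. Fix $\sigma>\sigma_0$. The Fourier transform of the retarded solution then exists on the line ${\rm Im}\,E=\sigma$, and
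\be\label{apriori}
\|\hat\psi(E)\|\leq\frac{1}{\sigma-\sigma_0}\int dt\,e^{-\sigma t}\|j(t)\| .
\ee
Being square integrable, it is built from the solutions of (\ref{radial}) which decay at the two ends. These are $R_{\rm in}$ and $R_{\rm out}+\cR R_{\rm in}$, and $\Delta$ times their Wronskian is $2i\rho_0k$. The radial Green function is therefore
\be\label{G}
G(\rho,\rho')=\frac{R_{\rm in}(\rho_<)R_{\rm out}(\rho_>)+\cR\,R_{\rm in}(\rho)R_{\rm in}(\rho')}{2i\rho_0k}.
\ee
We call its two terms direct and reflected. The retarded Green function of $D^2-M^2$ is
\[
G_{\rm ret}=\frac{1}{\zeta\beta^2}\sum_m\int_{{\rm Im}E=\sigma}\frac{dE}{(2\pi)^2}\,e^{-iE(t-t')+im(\varphi-\varphi')}\,G(\rho,\rho').
\]
With $Q(H_1,H_2)=\iint\bar H_1G_{\rm ret}H_2$, the canonical commutation relations read
\be\label{ccr}
[\phi(H_1),\phi(H_2)^\dagger]=iQ(H_1,H_2)-i\,\overline{Q(H_2,H_1)} .
\ee

The second step is to evaluate (\ref{G}) for large $m$ in the rectangle $|{\rm Re}\,E|\leq m^{1/4}$, $0\leq{\rm Im}\,E\leq\sigma$. There the real parts of $k$ and $s$ are of order $-m$, and ${\rm Re}(h-iq)\geq\frac12$. Thus $G$ is analytic inside the rectangle and continuous up to its boundary.

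In each series $F(a,b;c;-x)$ of (\ref{inout}), the numbers $|a|$, $|b|$, and $|{\rm Re}\,c|$ are at most $K={\rm const}\,(1+|E|)$, while $|{\rm Im}\,c|$ is of order $m$. The ratio of successive terms has modulus $x|a+n||b+n|/[(n+1)|c+n|]$. Choose $J$ so large that $\beta^2(1+1/J)^2/(1-1/J)<1$. This number bounds the ratio for $n>JK$, and for $n\leq JK$ the ratio is $O(K^2/m)$. Hence, uniformly on $I$,
\be\label{asymp1}
R_{\rm out}=e^{i\theta}\,[1+O(K^2/m)],\qquad R_{\rm in}=e^{-i\theta}\,[1+O(K^2/m)].
\ee
Next write $h\mp is=\mp ik+(h\pm iq)$ in (\ref{R}). Stirling's formula gives $\Gamma(Y+d)/\Gamma(Y)=Y^d[1+O(K^2/m)]$ for $Y=\mp ik$ and $d=h\pm iq$. Since $\mp ik=e^{\pm i\pi/2}(m\Omega_H-E)/\kappa$, we obtain
\be\label{asymp2}
\cR=\left(\frac{m\Omega_H}{\kappa}\right)^{2iE/\lambda}\cR_\infty(E)\,[1+O(K^2/m)].
\ee
The function $\cR_\infty$ is continuous and polynomially bounded in the strip $0\leq{\rm Im}\,E\leq\sigma$. Indeed, $\nu=-i\sqrt\alpha\,q+O(1)$ there. By Stirling's formula the ratio of Gamma functions in (\ref{Rinf}) is then at most a power of $|E|$ times $e^{-\pi\sqrt\alpha|{\rm Re}\,q|}$, which compensates $|e^{i\pi h}|=O(e^{\pi\sqrt\alpha\,{\rm Re}\,q})$.

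The third step is to take the limit in $Q$. By time translation we may put the packet in its second argument at time zero. The Fourier transforms of (\ref{packets}) in $t$ are
\[
\hat H^+=\hat g\,w\,e^{iEv-i\theta+im\varphi},\qquad \hat H^-=\hat g\,w\,e^{iEu+i\theta+im\varphi}.
\]
In the strip $\hat g$ decays faster than any power of $E$, while $|e^{-iE(v-u)}|$ is bounded by a power of $m$ because of (\ref{delay}). By (\ref{apriori}), the part of the contour with $|{\rm Re}\,E|>m^{1/4}$ therefore contributes less than any inverse power of $m$. We move the rest of the contour down to the real axis. By (\ref{asymp1}) and (\ref{asymp2}) the two vertical sides are equally negligible. On the real segment, $m$ times the integrand is bounded by a fixed integrable function of $E$, so the limit can be taken at fixed $E$. The prefactor becomes
\[
\frac{m}{2i\rho_0k\,\zeta\beta^2}\to\frac{i}{2\sqrt\alpha}.
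\]
Since $S(\rho)$ is strictly increasing, any term in which the phases $e^{\pm i\theta}$ fail to cancel tends to zero, by the Riemann-Lebesgue lemma applied to the radial integrals.

For two ingoing packets the phases cancel only in the direct term with $\rho<\rho'$, and for two outgoing packets only in the direct term with $\rho>\rho'$. In either case the second term of (\ref{ccr}) supplies the other half of the $(\rho,\rho')$ plane. This proves (\ref{same}). In $Q(H_1^+,H_2^-)$ the phases cancel only in the reflected term, and there $\cR\,e^{-iE(v-u)}\to\cR_\infty e^{-iE\delta}$. For large $m$ the support of $H_1^+$ is entirely later than that of $H_2^-$, so $Q(H_2^-,H_1^+)=0$. This proves (\ref{mixed}). The convergence is uniform in $\delta$, which enters the real integral only through the phase $e^{-iE\delta}$.

\section{Total flux}\label{sec:total}

The radial null vectors $\ell_\pm=\p_t-N^\varphi\p_\varphi\pm f\p_\rho$ give the components
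\be
T_{\pm\pm}=T_{\mu\nu}\ell_\pm^\mu\ell_\pm^\nu=2\,\Pi_\pm^\dagger\Pi_\pm,\qquad \Pi_\pm=\ell_\pm^\mu D_\mu\phi,
\ee
of the energy-momentum tensor. The component $T_{--}$ is the outgoing flux, and $T_{++}$ is the ingoing flux which the chiral theory omits. Choose any nonzero real $\chi\in C_c^\infty(\mathbb R)$ and any nonzero $w\geq0$ in $C_c^\infty(I)$. With $\chi_L(t)=\chi(t/L)$, define
\bea
\cF_{\rm in}(v)&=&\int dt\,d\rho\,d\varphi\ \chi_L(t_+-v)^2\,w^2\,\langle T_{++}\rangle_{\rm ren},\nonumber\\
\cF_{\rm out}(u)&=&\int dt\,d\rho\,d\varphi\ \chi_L(t_--u)^2\,w^2\,\langle T_{--}\rangle_{\rm ren}.
\eea
These quantities include all partial waves. Our main result is the following.

\medskip
\emph{For every sufficiently large averaging time $L$ there are constants $C_1,C_2>0$ such that (\ref{main}) holds for all real $u,v$ and for every Hadamard state on the exterior $\rho>\rho_0$.}
\medskip

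No symmetry of the state is assumed, and nothing is assumed about its behavior at the horizon or at infinity. The proof uses three standard facts.
\begin{enumerate}
\item[(a)] Hadamard states exist on a globally hyperbolic space-time \cite{FNW,micro}.
\item[(b)] The two-point functions of two Hadamard states differ by a smooth function. The difference of their $\langle T_{\mu\nu}\rangle_{\rm ren}$ is the classical expression applied to this function at coincident points. Renormalization commutes with the symmetries of the background \cite{Wald}.
\item[(c)] Let $H$ be a fixed smooth cutoff times a plane wave in some coordinates. In a Hadamard state, $\langle\phi(H)^\dagger\phi(H)\rangle$ decays faster than any power of the wave vector in any closed cone containing no negative frequency null covector over the support of $H$. The same holds for $\langle\phi(H)\phi(H)^\dagger\rangle$ with positive frequency in place of negative, and for derivatives of $\phi$. This is the microlocal spectrum condition \cite{micro}.
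\end{enumerate}

We first show that an outgoing packet and its reflection cannot both be unoccupied. The idea is the one behind the minimum noise of a linear amplifier \cite{Caves}. Fix $E_*>E_{\rm th}$, put $g(t)=\chi_L(t)e^{-iE_*t}$, and define
\[
B_m^\pm=\Pi_\pm(H^\pm[g,w]).
\]
Integrating by parts gives $B_m^\pm=\phi(\tilde H^\pm)$, with
\[
\tilde H^\pm=-\p_\mu(\ell_\pm^\mu H^\pm)-ie\,\ell_\pm^\mu A_\mu H^\pm
=-im\,H^\pm[g,\varpi w]+H^\pm[g,w_1^\pm]+H^\pm[g',w_2^\pm].
\]
The profiles $w_{1,2}^\pm$ do not depend on $m$, and $\varpi=\ell_\pm^\mu\p_\mu\varphi_\pm=-N^\varphi+f\p_\rho S$ is positive. Equations (\ref{same}) and (\ref{mixed}) now give
\be\label{BB}
[B_m^\pm,B_m^{\pm\dagger}]=-c_1m+o(m),\qquad [B_m^+,B_m^{-\dagger}]=-c_1m\,\gamma(\delta)+o(m),
\ee
where
\[
c_1=\frac{1}{2\sqrt\alpha}\Big(\int d\rho\,\varpi w\Big)^2\int dE\,|\hat g|^2>0,\qquad
\gamma(\delta)=\frac{\int dE\,|\hat g|^2\,\cR_\infty\,e^{-iE\delta}}{\int dE\,|\hat g|^2}.
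\]
We have $\hat g(E)=L\hat\chi(L(E-E_*))$, and $\cR_\infty$ is continuous and polynomially bounded. Hence $\gamma(0)\to\cR_\infty(E_*)$ as $L\to\infty$. By (\ref{gain}), $|\gamma(0)|>1$ for all large $L$. Fix such an $L$. By continuity there are $\gamma_0>0$ and $0<\delta_0\leq1$ such that $|\gamma(\delta)|\geq1+2\gamma_0$ for $|\delta|\leq\delta_0$.

Let $Z=B_m^+-(\gamma/|\gamma|)B_m^-$. From (\ref{BB}),
\[
[Z,Z^\dagger]=2c_1m\,(|\gamma|-1)+o(m)\geq2c_1\gamma_0m
\]
for $|\delta|\leq\delta_0$ and all $m$ above some $m_0$. The commutator is a number, so $m_0$ does not depend on the state. In any state $\langle Z^\dagger Z\rangle\geq0$, and therefore $\langle ZZ^\dagger\rangle\geq[Z,Z^\dagger]$. The Cauchy-Schwarz inequality gives $\langle ZZ^\dagger\rangle\leq2\langle B_m^+B_m^{+\dagger}\rangle+2\langle B_m^-B_m^{-\dagger}\rangle$. Thus
\be\label{occupied}
\langle B_m^+B_m^{+\dagger}\rangle+\langle B_m^-B_m^{-\dagger}\rangle\geq c_1\gamma_0\,m\qquad(m\geq m_0,\ |\delta|\leq\delta_0).
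\ee
These packets have negative frequency with respect to $\xi$. So $B_m^{\pm\dagger}$ are annihilation operators, and the left side counts antiparticles.

Next we show that the other modes cannot cancel these quanta in the renormalized flux. We follow Fewster's method for quantum energy inequalities \cite{Fewster}. Enclose the support of $\chi_L(t_+-v)w(\rho)$ in a box in $(t_+-v,\rho,\varphi_+)$, of coordinate volume ${\cal V}$ and containing the whole circle. Consider the functions
\[
H_{E,P,m}=\chi_L(t_+-v)\,w(\rho)\,e^{-iE(t_+-v)+iP\rho+im\varphi_+},
\]
where $(E-E_*,P,m)$ runs over the Fourier lattice of the box. The exponentials form a complete orthogonal set, and $\Pi_+(H_{E_*,0,m})=B_m^+$.

By (a) we may fix a reference Hadamard state. Let $\langle\,\cdot\,\rangle_v$ be its translate by the time $v$. By (b), the flux $\cF_{\rm in}(v)$ in this translated state is a constant $\cF_0$. The kernel
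\[
\langle\Pi_+\Pi_+'^{\,\dagger}\rangle-\langle\Pi_+\Pi_+'^{\,\dagger}\rangle_v=\langle\Pi_+'^{\,\dagger}\Pi_+\rangle-\langle\Pi_+'^{\,\dagger}\Pi_+\rangle_v ,
\]
where the prime denotes a second point, is smooth. Its two forms agree because the commutator is the same in all states. We multiply it by the cutoff at both points and compute its trace in the Fourier basis, choosing the ordering according to the sign of $E-m\Omega_H$:
\bea
\frac{\cal V}{2}\,[\cF_{\rm in}(v)-\cF_0]&=&\sum_{E<m\Omega_H}\left[\langle\Pi_+(H)\Pi_+(H)^\dagger\rangle-\langle\Pi_+(H)\Pi_+(H)^\dagger\rangle_v\right]\nonumber\\
&&+\sum_{E\geq m\Omega_H}\left[\langle\Pi_+(H)^\dagger\Pi_+(H)\rangle-\langle\Pi_+(H)^\dagger\Pi_+(H)\rangle_v\right],
\eea
with $H=H_{E,P,m}$. Since $\xi$ is timelike on the support, null covectors of positive frequency have $E>m\Omega_H$, and those of negative frequency have $E<m\Omega_H$. By (c), the reference terms in both lines have a finite sum. By construction this sum does not depend on $v$. All the remaining terms are nonnegative, so keeping only those with $E=E_*$ and $P=0$ in the first line gives the first of the inequalities
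\be\label{qei}
\frac{\cal V}{2}\,\cF_{\rm in}(v)\geq\sum_{m>E_*/\Omega_H}\langle B_m^+B_m^{+\dagger}\rangle-C,\qquad
\frac{\cal V}{2}\,\cF_{\rm out}(u)\geq\sum_{m>E_*/\Omega_H}\langle B_m^-B_m^{-\dagger}\rangle-C.
\ee
The second follows in the same way in retarded coordinates. The constant $C$ is independent of the state and of $u,v$.

Finally we add the two inequalities. Put $m_1=(\kappa/\Omega_H)e^{\lambda(v-u)/2}$. By (\ref{delay}), the condition $|\delta|\leq\delta_0$ holds for all integers $m$ between $m_1e^{-\lambda\delta_0/2}$ and $m_1e^{\lambda\delta_0/2}$. The sum of these integers is $m_1^2\sinh\lambda\delta_0+O(m_1)$. Once $v-u$ exceeds a constant independent of the state, they all exceed $m_0$ and $E_*/\Omega_H$, and their sum is at least $\frac12m_1^2\sinh\lambda\delta_0$. Then (\ref{occupied}) and (\ref{qei}) give
\be
\cF_{\rm out}(u)+\cF_{\rm in}(v)\geq\frac{c_1\gamma_0\kappa^2\sinh\lambda\delta_0}{{\cal V}\,\Omega_H^2}\,e^{\lambda(v-u)}-\frac{4C}{\cal V}.
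\ee
For smaller $v-u$ the exponential is bounded, and by (\ref{qei}) the left side is at least $-4C/{\cal V}$. Enlarging $C_2$ covers this range. This completes the proof of (\ref{main}).

Three consequences follow. First, fixing $u$ gives $\liminf_{v\to\infty}e^{-\lambda v}\cF_{\rm in}(v)\geq C_1e^{-\lambda u}$. Since $u$ is arbitrary, every Hadamard state has
\be\label{growth}
\lim_{v\to\infty}e^{-\lambda v}\,\cF_{\rm in}(v)=+\infty .
\ee
Second, setting $v=-u=t$ shows that the larger of $\cF_{\rm out}(-t)$ and $\cF_{\rm in}(t)$ is at least $\frac12(C_1e^{2\lambda t}-C_2)$. Third, $\cF_{\rm in}$ is integrated over the circle, so it would be constant in a state invariant under $\p_t+\Omega\,\p_\varphi$ for any constant $\Omega$. By (\ref{growth}), no such state is Hadamard. This excludes the Unruh, Boulware, and Hartle-Hawking states alike.

\section{Conclusion-Discussion}\label{sec:concl}

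We have followed the Hawking radiation of the ACL and ACGL black holes beyond the chiral near horizon theory. For one partial wave, the exact fluxes are given by (\ref{fluxes}) and (\ref{n}). The anomaly values are the outgoing part of the fermionic result, and they overestimate the net energy flux by a factor of order $m^2$. For the full scalar field there is no steady flux in any Hadamard state, since the ingoing component grows faster than $e^{\lambda v}$. The rate $\lambda$ depends neither on the mass and angular momentum of the black hole nor on the mass and charge of the field. We used only the form of the metric and gauge field, so the results hold in any theory of gravity which has these solutions.

The essential equation is (\ref{gain}). Around a Kerr black hole the centrifugal barrier suppresses superradiance at large $m$ and fixed energy, so that $|\cR|\to1$. Here the amplification survives as $m\to\infty$, and so it reaches the short wavelengths which the Hadamard condition requires to be empty. This is compatible with the mode stability found in \cite{Ferreira}, because the growth comes from the arrival of ever higher partial waves. It is also compatible with \cite{FL}, where the mirror stops the waves before they are amplified.

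Several questions remain open. We have proved lower bounds only, and do not know whether the exponent in (\ref{main}) is optimal. For fermions we have shown that the sum of the Unruh fluxes diverges, but the argument of Section \ref{sec:total} relies on Bose statistics and does not exclude other stationary states. Finally, the background has been held fixed. Equation (\ref{growth}) suggests that this approximation fails after a time only logarithmic in $1/G$. Finding what the black hole then becomes requires the semiclassical field equations.

\begin{thebibliography}{99}

\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).

\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 870 (1976).

\bibitem{RW} S.~P.~Robinson and F.~Wilczek, Phys. Rev. Lett. {\bf 95}, 011303 (2005).

\bibitem{IUW} S.~Iso, H.~Umetsu, and F.~Wilczek, Phys. Rev. Lett. {\bf 96}, 151302 (2006); Phys. Rev. D {\bf 74}, 044017 (2006).

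\bibitem{Porf} A.~P.~Porfyriadis, ``Anomalies and Hawking fluxes from the black holes of topologically massive gravity,'' arXiv:0904.2042.

\bibitem{ACL} K.~A.~Moussa, G.~Cl\'ement, and C.~Leygnac, Class. Quant. Grav. {\bf 20}, L277 (2003); A.~Bouchareb and G.~Cl\'ement, Class. Quant. Grav. {\bf 24}, 5581 (2007).

\bibitem{ACGL} K.~A.~Moussa, G.~Cl\'ement, H.~Guennoune, and C.~Leygnac, Phys. Rev. D {\bf 78}, 064065 (2008).

\bibitem{NamPark} S.~Nam and J.-D.~Park, arXiv:0902.0982.

\bibitem{Li} R.~Li {\it et al.}, ``Hawking radiation of fermionic field and anomaly in 2+1 dimensional black holes,'' arXiv:1005.3615.

\bibitem{SkSarkar} S.~Sk and S.~Sarkar, arXiv:2306.00496.

\bibitem{ALPSS} D.~Anninos, W.~Li, M.~Padi, W.~Song, and A.~Strominger, JHEP {\bf 03}, 130 (2009).

\bibitem{waves} J.~J.~Oh and W.~Kim, JHEP {\bf 01}, 067 (2009); H.-C.~Kao and W.-Y.~Wen, arXiv:0907.5555; B.~Chen and Z.-b.~Xu, arXiv:0908.0057; B.~Chen, B.~Ning, and Z.-b.~Xu, arXiv:0911.0167.

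\bibitem{Anninos} D.~Anninos, arXiv:0906.1819.

\bibitem{PT} B.~Pioline and J.~Troost, JHEP {\bf 03}, 043 (2005).

\bibitem{Ferreira} H.~R.~C.~Ferreira, arXiv:1304.6131.

\bibitem{FL} H.~R.~C.~Ferreira and J.~Louko, arXiv:1410.5983.

\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Phys. Rept. {\bf 207}, 49 (1991).

\bibitem{UnruhStates} C.~Dappiaggi, V.~Moretti, and N.~Pinamonti, Adv. Theor. Math. Phys. {\bf 15}, 355 (2011); C.~G\'erard, D.~H\"afner, and M.~Wrochna, arXiv:2008.10995; C.~K.~M.~Klein, arXiv:2206.05073; D.~H\"afner and C.~K.~M.~Klein, arXiv:2602.09796.

\bibitem{Page} D.~N.~Page, Phys. Rev. D {\bf 13}, 198 (1976); {\bf 14}, 3260 (1976).

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sec.~15.10(ii).

\bibitem{ChenKim} C.-M.~Chen, S.~P.~Kim, I-C.~Lin, J.-R.~Sun, and M.-F.~Wu, arXiv:1202.3224; C.-M.~Chen, S.~P.~Kim {\it et al.}, arXiv:1607.02610. For spinors see also ``Pair production in near extremal charged black holes,'' arXiv:1510.00141.

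\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich, and R.~M.~Wald, Annals Phys. {\bf 136}, 243 (1981).

\bibitem{micro} M.~J.~Radzikowski, Commun. Math. Phys. {\bf 179}, 529 (1996); H.~Sahlmann and R.~Verch, Rev. Math. Phys. {\bf 13}, 1203 (2001); C.~G\'erard and M.~Wrochna, Commun. Math. Phys. {\bf 325}, 713 (2014).

\bibitem{Wald} R.~M.~Wald, {\it Quantum Field Theory in Curved Spacetime and Black Hole Thermodynamics} (University of Chicago Press, 1994); S.~Hollands and R.~M.~Wald, arXiv:1401.2026.

\bibitem{Caves} C.~M.~Caves, Phys. Rev. D {\bf 26}, 1817 (1982).

\bibitem{Fewster} C.~J.~Fewster, Class. Quant. Grav. {\bf 17}, 1897 (2000); C.~J.~Fewster and T.~A.~Roman, Phys. Rev. D {\bf 67}, 044003 (2003).

\end{thebibliography}

\end{document}
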